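\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Art}{\mathtt{Art}}
\newcommand{\sArt}{\mathtt{sArt}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fe}{\mathfrak e}
\newcommand{\CL}{\mathcal L}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\ol}{\overline}
\newenvironment{stat}[1]{{\bf #1.\ }\itshape}{\par\smallskip}

\begin{document}

\title{Deformation functors as coarse moduli of formal stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
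\maketitle

\section{Introduction}

\subsection{}
In this paper we determine which deformation functors, in the classical sense of
Schlessinger, are governed by dg Lie algebras. We also answer the corresponding question
in positive and mixed characteristic.

Let $F$ be a set-valued functor on artinian local algebras over a field of characteristic
zero, satisfying the usual axioms (see~\ref{deffun}). We prove that $F$ is the functor of
Maurer--Cartan elements modulo gauge of some dg Lie algebra if and only if
\begin{equation}\label{sqrt}
F(A)\to F(A[\sqrt a\,])\ \text{ is injective for all $A$ and all } a\in\fm_A .
\end{equation}
Over a complete noetherian base of any residue characteristic other than two, the same
condition is necessary and sufficient for $F$ to be $\pi_0$ of a derived formal moduli
problem. In characteristic two, square roots are replaced by roots of odd prime order,
under a hypothesis on the residue field stated in~\ref{base}.

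The main theorems~\ref{main} and~\ref{zero} are proven in Sections 3--7. Section 8
contains examples, and an answer to a question of Hinich on $1$-truncations.

\subsection{Earlier work}
A principle due to Deligne, Drinfeld, Feigin and Kontsevich asserts that every
``reasonable'' deformation problem in characteristic zero is governed by a dg Lie algebra,
and that morphisms of problems come from morphisms of these algebras; see~\cite{gm} and
the introductions of~\cite{h,m3}. Hinich~\cite{h} proposed to describe deformation
problems by functors from dg artinian rings to simplicial sets. For functors defined on
derived rings the principle is now a theorem, due to Manetti~\cite{m2}, Pridham~\cite{p}
and Lurie~\cite{l}. Brantner and Mathew~\cite{bm} extended it to all characteristics,
using partition Lie algebras.

All these results start from a problem that has already been extended to derived rings.
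They do not say which classical functors admit such an extension. On the classical side,
one knows that Maurer--Cartan functors satisfy the axioms of~\ref{deffun}~\cite{m1}, and
the obstruction theories of such functors were studied by Fantechi and Manetti~\cite{fm}.
The closest result we know is Dokchitser's intrinsic description of the quotients of
prorepresentable functors by \emph{constant} groups~\cite{do}. Theorem~\ref{main} contains
such a description for quotients by formal Lie groups.

\subsection{Functors which are not governed}
Condition~(\ref{sqrt}) is not automatic: it fails for $A\mapsto\fm_A/\fm_A^2$. In
characteristic zero we describe the failure completely. \emph{Every} deformation functor
has the form
\[
A\mapsto\MC(\fm_A\otimes\fg)\Big/\exp\Big(\sum_n\fm_A^n\otimes\ff_n\Big)
\]
for a dg Lie algebra $\fg$ and a filtration $\ff_1\subseteq\ff_2\subseteq\dots$ of $\fg^0$.
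Condition~(\ref{sqrt}) makes the filtration constant.

\subsection{The method}
A deformation functor is the quotient of its hull by an equivalence relation, and the
problem is to recover isomorphisms from the bare relation of being isomorphic. We first
show that the relation is generated by families of automorphisms of the hull. Then we let
the \emph{free formal group} on these families act. This group has many points which are
not words in the generators, so its orbits could be too large. The Key Lemma~\ref{key}
says that all its points can be reached once one is also allowed to replace a curve
$\gamma(t^2)$ by $\gamma(t)$. This is where~(\ref{sqrt}) enters.

The use of curves goes back to Cartier~\cite{c}. The free formal group and its curves were
studied by Ditters~\cite{di} and Hazewinkel~\cite{ha1,ha2}. Its smoothness, which we
recover on the way, belongs to that circle of results and is not claimed as new.

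\subsection{What is not done}
We assume throughout that the tangent space is finite dimensional. We do not treat residue
fields of characteristic two without roots of unity other than $1$, such as $\mathbb F_2$.
Finally, a classical functor does not determine its derived extension. The extension we
construct is large, and need not be the one suggested by geometry.

\section{Preliminaries}

\subsection{The base}\label{base}
Let $\Lambda$ be a complete noetherian local ring with residue field $k$. We denote by
$\Art$ the category of artinian local $\Lambda$-algebras with residue field $k$. A
surjection $A\to A/I$ in $\Art$ is \emph{small} if $\fm_AI=0$.

{\em We fix a prime $\ell$ such that $k$ contains a primitive $\ell$-th root of unity.}
If the characteristic of $k$ is not two, one can take $\ell=2$. The prime $\ell$ is
invertible in $\Lambda$, and the root of unity lifts to a root of unity $\zeta\in\Lambda$.

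\subsection{Deformation functors}\label{deffun}
A functor $F$ from $\Art$ to sets, with $F(k)$ a point, is a \emph{deformation functor} if
the following hold.
\begin{itemize}
\item[(D1)] The map $F(A'\times_AA'')\to F(A')\times_{F(A)}F(A'')$ is onto whenever
$A'\to A$ is onto.
\item[(D2)] This map is bijective if $A=k$.
\item[(D3)] The vector space $F(k[\epsilon])$ is finite dimensional.
\end{itemize}
These are the axioms of~\cite{m1} together with Schlessinger's finiteness condition.

For a complete noetherian local $\Lambda$-algebra $R$ with residue field $k$, let $h_R(A)$
be the set of $\Lambda$-algebra maps $R\to A$. By~\cite[2.11]{sc} a deformation functor has
a hull $\pi:h_R\to F$. We use only that $\pi$ is \emph{smooth}: the map
$h_R(A')\to h_R(A)\times_{F(A)}F(A')$ is onto for each surjection $A'\to A$. In particular
$\pi$ is surjective.

\subsubsection{}{\bf Definition.}
The functor $F$ satisfies $(\mathrm R_\ell)$ if the map
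\[
F(A)\to F\big(A[s]/(s^\ell-a)\big)
\]
is injective for all $A\in\Art$ and $a\in\fm_A$.

\subsection{Formal moduli problems}
Let $\sArt\supseteq\Art$ be the $\infty$-category of simplicial commutative
$\Lambda$-algebras $A$ with $\pi_0A\in\Art$ and $\bigoplus_i\pi_iA$ of finite length. A
functor $X$ from $\Art$ or $\sArt$ to spaces is \emph{homogeneous} if $X(k)$ is
contractible and $X$ preserves the homotopy fibre product of any two maps which are
surjective on $\pi_0$.

A homogeneous functor on $\sArt$ is a \emph{formal moduli problem}. Formal moduli problems
are equivalent to partition Lie algebras over $\Lambda$~\cite{bm}, and to dg Lie algebras
when $\Lambda$ is a field of characteristic zero~\cite{p,l}. Rim's homogeneous
groupoids~\cite{r} give homogeneous functors on $\Art$. The \emph{coarse functor} of $X$ is
the functor $A\mapsto\pi_0X(A)$ on $\Art$.

\subsection{Groups and dg Lie algebras}
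A \emph{formal Lie group} is a functor from $\Art$ to groups whose underlying functor to
sets is isomorphic to $A\mapsto\bigoplus_{b\in B}\fm_A$ for some set $B$, possibly infinite.

If $\Lambda=k$ has characteristic zero and $\fg$ is a dg Lie algebra, we put
\[
\Def_\fg(A)=\MC(\fm_A\otimes\fg)/\exp(\fm_A\otimes\fg^0).
\]
Here the action is given by
\begin{equation}\label{gauge}
\exp(\xi)*x=x+\frac{\exp(\ad\xi)-1}{\ad\xi}\,([\xi,x]-d\xi).
\end{equation}

\section{Main theorems}

\subsection{}\label{main}
\begin{stat}{Theorem}
For a deformation functor $F$ with hull $h_R$ the following are equivalent.
\begin{itemize}
\item[(i)] $F$ is the coarse functor of a formal moduli problem.
\item[(ii)] $F$ is the coarse functor of a homogeneous functor on $\Art$.
\item[(iii)] $F$ is the quotient of $h_R$ by an action of a formal Lie group.
\item[(iv)] $F$ satisfies $(\mathrm R_\ell)$.
\end{itemize}
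The formal moduli problem in {\rm(i)} can be chosen so that its values on $\Art$ are
groupoids.
\end{stat}

\subsection{}\label{zero}
\begin{stat}{Theorem}
Let $\Lambda=k$ be a field of characteristic zero and let $F$ be a deformation functor.

{\rm 1.} There are a non-negatively graded dg Lie algebra $\fg$ and subspaces
$\ff_1\subseteq\ff_2\subseteq\dots$ of $\fg^0$, with $[\ff_i,\ff_j]\subseteq\ff_{i+j}$,
such that, naturally in $A$,
\[
F(A)\cong\MC(\fm_A\otimes\fg)\Big/\exp\Big(\sum_{n\ge1}\fm_A^n\otimes\ff_n\Big).
\]

{\rm 2.} The following are equivalent.
\begin{itemize}
\item[(a)] $F\cong\Def_\fg$ for some dg Lie algebra $\fg$.
\item[(b)] $F(A)\to F(B)$ is injective for every flat map $A\to B$ in $\Art$.
\item[(c)] $F$ satisfies $(\mathrm R_2)$.
\end{itemize}

{\rm 3.} Every morphism between deformation functors satisfying these conditions is
isomorphic to the map $\Def_\fg\to\Def_{\fg'}$ induced by an inclusion of dg Lie algebras
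$\fg\subseteq\fg'$.
\end{stat}

\subsection{Rings of invariants}
We begin with the necessity of $(\mathrm R_\ell)$.

Let $\Gamma$ be a finite group whose order $m$ is invertible in $k$. Call a group
\emph{admissible} if it is nilpotent and $g\mapsto g^m$ is a bijection on it. The following
facts are immediate. Kernels and images of homomorphisms between admissible groups are
admissible. So are the centre of an admissible group and the quotient by an admissible
central subgroup. A central extension of an admissible group by an admissible group is
admissible.

An equivariant surjection of admissible $\Gamma$-groups is surjective on invariants.
Indeed, the upper central series of the kernel reduces this to the vanishing of
$H^1(\Gamma,M)$ for a $\mathbb Z[1/m]$-module $M$. Hence taking invariants preserves exact
sequences of admissible $\Gamma$-groups.

\subsubsection{}\label{inv}
\begin{stat}{Proposition}
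Let $X$ be a homogeneous functor on $\Art$ and let $\Gamma$ act on $B\in\Art$. Put
$A=B^\Gamma$. Then $\pi_0X(A)\to\pi_0X(B)$ is injective.
\end{stat}

\begin{proof}
The functor $I\mapsto\pi_iX(k\oplus I)$ on finite dimensional $k$-vector spaces preserves
products. So it has the form $T_i\otimes_kI$ for a vector space $T_i$.

Let $B\to\ol B=B/I$ be small. The group object $k\oplus I$ of $\Art$ acts on $B$ over
$\ol B$, and $B\times_k(k\oplus I)\cong B\times_{\ol B}B$. Hence $X(B)$ is a principal
$X(k\oplus I)$-bundle over a union of components of $X(\ol B)$. A base point in $X(B)$
therefore gives a natural exact sequence of groups
\begin{equation}\label{les}
\dots\to\pi_2X(\ol B)\to T_1\otimes I\to\pi_1X(B)\to\pi_1X(\ol B)
\overset{\partial}{\to}T_0\otimes I
\end{equation}
in which the image of $T_1\otimes I$ is central. A point of the fibre with class
$v\in T_0\otimes I$ lies in the base component of $X(B)$ if and only if $v$ is in the image
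of $\partial$.

We argue by induction on the length of $B$, proving at the same time that for $x\in X(A)$
and $i\ge1$ the group $\pi_i(X(B),x)$ is admissible and
\[
\pi_i(X(A),x)\cong\pi_i(X(B),x)^\Gamma .
\]
The case $B=k$ is trivial. Otherwise let $I$ be the last nonzero power of $\fm_B$. Then
$A\to\ol A=\ol B^{\,\Gamma}$ is a small surjection with kernel $I^\Gamma$. By~(\ref{les})
the groups $\pi_iX(B)$ are admissible, so the invariants of~(\ref{les}) form an exact
sequence. Comparing it with the sequence for $A\to\ol A$, we obtain the displayed
isomorphism from the five lemma.

Now let $x,y\in X(A)$ become equivalent over $B$. By induction they are equivalent over
$\ol A$. So we may assume that $y$ lies in the fibre through $x$, with class
$v\in T_0\otimes I^\Gamma$. The class $v$ is an invariant element of the image of
$\partial$. Hence it is the image of an element of
$(\pi_1X(\ol B))^\Gamma=\pi_1X(\ol A)$. Thus $x$ and $y$ are equivalent over $A$.
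\end{proof}

\section{Systems of series}

\subsection{Definitions}
Let $O$ be $\Lambda$ or $k$, and let $U$ be an associative $O$-algebra. A \emph{series} is
an element of $U[[t_1,\dots,t_n]]$ with constant term $1$. A \emph{curve} is a series in
one variable. A \emph{substitution} replaces the $t_i$ by power series over $O$, in
finitely many variables, without constant term.

\subsubsection{}{\bf Definition.}
A \emph{system} $\CS$ in $U$ consists of a group $\CS_n$ of series in $n$ variables for
each $n$, closed in the $(t)$-adic topology, the whole collection being stable under
substitutions. It is \emph{saturated} if $\gamma(t^\ell)\in\CS_1$ implies $\gamma\in\CS_1$.

The next lemma averages a curve over the roots of unity without leaving the system.

\subsubsection{}\label{aver}
\begin{stat}{Lemma}
Let $\CS$ be a system and let $J\subseteq U$ be a two-sided ideal. Suppose that $g\in\CS_1$
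is a series in $t^\ell$ modulo $(J,t^N)$. Then $\CS_1$ contains a series in $t^\ell$
congruent to $g$ modulo $(J,t^N)$.
\end{stat}

\begin{proof}
Let $ct^n$ be the first nonzero term of $g$ with $\ell\nmid n$. Put
\[
h(t)=\prod_{i=0}^{\ell-1}g(t)^{-1}g(\zeta^it).
\]
Then $h\equiv1$ modulo $(J,t^N)$. Since $\sum_i\zeta^{in}=0$, we have
$h=1-\ell ct^n+\dots$, and so $h(t/\ell)^{\ell^{n-1}}=1-ct^n+\dots$. Multiplying $g$ by
this element of $\CS_1$ removes the term $ct^n$. It changes neither the lower terms nor the
class of $g$ modulo $(J,t^N)$. Repeat and pass to the limit.
\end{proof}

\subsection{Leading coefficients}\label{lead}
Let $O=k$. For a system $\CS$ put
\[
\ff_n=\{v\in U\mid\text{some }g\in\CS_1\text{ satisfies }g\equiv1+vt^n\bmod t^{n+1}\}.
\]
This is an additive group, stable under multiplication by $\lambda^n$ for $\lambda\in k$.
Also $\ff_n\subseteq\ff_{mn}$. If $k$ has characteristic $p>0$, let $q(n)$ be the largest
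power of $p$ dividing $n$. In characteristic zero put $q(n)=1$.

\subsubsection{}\label{fn}
\begin{stat}{Lemma}
If $\CS$ is saturated, then $\ff_n=\ff_{q(n)}$.
\end{stat}

\begin{proof}
Lemma~\ref{aver}, with $J=0$ and $N=\ell n+1$, and saturation give $\ff_{\ell n}=\ff_n$ for
all $n$.

Write $n=qm$ with $q=q(n)$, and let $g=1+vt^n+\dots\in\CS_1$. For large $e$ we can write
$\ell^e=ma+c$ with $1\le c\le m$ and $a>n$. We have $(1+t^c)^n=1+mt^{qc}+\dots$ and
$an+qc=q\ell^e<a(n+1)$. Therefore
\[
g(t^a+t^{a+c})\,g(t^a)^{-1}=1+mv\,t^{q\ell^e}+\dots.
\]
Thus $mv\in\ff_{q\ell^e}=\ff_q$. We may divide by $m$, because $\ff_q$ is a vector space
over the prime field.
\end{proof}

\subsection{The system of a deformation functor}\label{triv}
Let $F$ be a deformation functor and let $\pi:Z=h_R\to F$ be smooth. Put
$E=\End_\Lambda(R)$, the algebra of $\Lambda$-linear endomorphisms. The ring
$E\otimes_\Lambda A$ acts on the right on $\Lambda$-linear maps $x:R\to A$ by
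\[
(x\cdot(e\otimes a))(r)=x(e(r))\,a .
\]

Call $g=\sum g_\alpha t^\alpha\in E[[t_1,\dots,t_n]]$ \emph{multiplicative} if
$r\mapsto\sum g_\alpha(r)t^\alpha$ is a ring homomorphism $R\to R[[t]]$. In this case
$x\cdot g(a)\in Z(A)$ for all $x\in Z(A)$ and all $n$-tuples $a$ in $\fm_A$. The
multiplicative series are the Hasse--Schmidt derivations of $R$, and they form a group.

A multiplicative series $g$ is \emph{$F$-trivial} if $\pi(x\cdot g(a))=\pi(x)$ for all $A$,
$x$ and $a$. The $F$-trivial series form a system $\CT$ in $E$.

\subsubsection{}\label{sat}
\begin{stat}{Lemma}
If $F$ satisfies $(\mathrm R_\ell)$, then $\CT$ is saturated.
\end{stat}

\begin{proof}
Let $g(t)=\gamma(t^\ell)$ be $F$-trivial. Then $\gamma$ is multiplicative. Over
$A[s]/(s^\ell-a)$ the point $x\cdot\gamma(a)=x\cdot g(s)$ has the same class as $x$. By
$(\mathrm R_\ell)$ this is already true over $A$.
\end{proof}

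\subsubsection{}\label{trans}
\begin{stat}{Proposition}
Points $x,y\in Z(A)$ have the same image in $F(A)$ if and only if $y=x\cdot g(a)$ for some
$F$-trivial series $g$ and some tuple $a$ in $\fm_A$.
\end{stat}

\begin{proof}
Suppose $\pi(x)=\pi(y)$. Choose generators $a_1,\dots,a_n$ of $\fm_A$ and $N\ge2$ with
$\fm_A^N=0$. Let $u:R\to R_N=R/\fm_R^N$ be the projection and put $B=R_N\times_kA$. The
homomorphism
\[
\phi:R[[t]]\to B,\qquad r\mapsto(u(r),x(r)),\quad t_i\mapsto(0,a_i)
\]
is onto, since its image contains $0\times\fm_A$ and maps onto $R_N$. By (D2) the points
$(u,x)$ and $(u,y)$ of $Z(B)$ have the same image in $F(B)$.

Let $\fn$ be the maximal ideal of $R[[t]]$. The rings $B_i=R[[t]]/(\fn^i\cap\ker\phi)$ form
a tower of surjections in $\Art$, with $B_1=B$ and limit $R[[t]]$. By smoothness we can lift
$(u,y)$ up the tower so that each lift has the same class as the tautological map
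$R\to B_i$. In the limit we get a multiplicative element $e=\sum e_\alpha t^\alpha$ with
$\phi\circ e=(u,y)$. Every map from $R[[t]]$ to a ring $A'\in\Art$ factors through some
$B_i$, so
\begin{equation}\label{etriv}
\pi(x'\cdot e(a'))=\pi(x')\quad\text{for all $x'\in Z(A')$ and all tuples $a'$ in }\fm_{A'}.
\end{equation}

The equality $\phi\circ e=(u,y)$ means that $u\circ e_0=u$ and $x\cdot e(a)=y$. Thus $e_0$
is an algebra endomorphism of $R$ congruent to the identity modulo $\fm_R^N$. It is
therefore an automorphism, and $x\circ e_0=x$. By~(\ref{etriv}) with $a'=0$, composition
with $e_0$, and hence with $e_0^{-1}$, preserves classes. So $g=e_0^{-1}e$ is an $F$-trivial
series, and $x\cdot g(a)=y$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{The free formal group}\label{free}
Let $S$ be a set, with a positive integer $n_s$ given for each $s\in S$. Let $H$ be the free
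associative $\Lambda$-algebra on symbols $z_{s,\alpha}$, where $s\in S$ and
$0\ne\alpha\in\mathbb N^{n_s}$. Make $H$ a bialgebra by declaring the series
\[
z_s=1+\sum_{\alpha\neq0}z_{s,\alpha}t^\alpha
\]
to be group-like. Write $H_k=H\otimes_\Lambda k$, and define a group functor by
\[
G(A)=\{g\in1+H\otimes_\Lambda\fm_A\mid\Delta g=g\otimes g\}.
\]
For a small surjection $A\to A/I$ the kernel of $G(A)\to G(A/I)$ is
$1+\Prim(H_k)\otimes_kI$, where $\Prim$ denotes the space of primitive elements.

The following statement will be proven in Section~\ref{keyproof}.

\subsubsection{}\label{key}
\begin{stat}{Key Lemma}
Let $\CS$ be a saturated system in $H$ which consists of group-like series and contains all
the $z_s$. Then there is a totally ordered family of curves $\gamma_b\in\CS_1$, $b\in B$,
such that the map
\[
\bigoplus_{b\in B}\fm_A\to G(A),\qquad(a_b)\mapsto\prod_b\gamma_b(a_b)
\]
is bijective for all $A\in\Art$.
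\end{stat}

\subsection{(i)$\Rightarrow$(ii)$\Rightarrow$(iv)}
The first implication is restriction to $\Art$. For the second apply Proposition~\ref{inv}
to the automorphism $s\mapsto\zeta s$ of $A[s]/(s^\ell-a)$, whose ring of invariants is $A$.

\subsection{(iv)$\Rightarrow$(iii)}
We keep the notation of~\ref{triv}. Let $S$ be the set of all $F$-trivial series, and define
an algebra map $\rho:H\to E$ by $\rho(z_s)=s$. Since each $s$ is multiplicative, $R$ is a
module algebra over the bialgebra $H$. Hence $G(A)$ acts on $Z(A)$ by
$x\mapsto x\cdot\rho(g)$.

Let $\CS$ consist of the group-like series $g$ over $H$ such that $\rho(g)$ is $F$-trivial.
This system contains the $z_s$, and it is saturated by Lemma~\ref{sat}. By the Key Lemma,
$G$ is a formal Lie group, and every element of $G(A)$ is a product of values of curves from
$\CS$. So $\pi$ is constant on the orbits of $G(A)$.

Conversely, if $\pi(x)=\pi(y)$, then by Proposition~\ref{trans} the point $y$ is obtained
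from $x$ by an element $z_s(a)\in G(A)$. As $\pi$ is surjective, $F=Z/G$.

\subsection{(iii)$\Rightarrow$(i)}
For a functor $Y$ from $\Art$ to spaces let $DY$ be its left Kan extension to $\sArt$. Its
restriction to $\Art$ is $Y$. We need the following standard fact; compare~\cite[\S6]{gr}.

\subsubsection{}
\begin{stat}{Lemma}
Let $Q$ be a noetherian $\Lambda$-algebra with an augmentation $Q\to k$ with kernel $\fn$.
Put $h_Q=\colim h_{Q/\fn^n}$. Then $Dh_Q(A)=\Map(Q,A)$, the space of maps of simplicial
$\Lambda$-algebras over $k$.
\end{stat}

\begin{proof}
We have $Dh_Q(A)=\colim\Map(Q/\fn^n,A)$. Let $f_1,\dots,f_r$ generate $\fn$, and let $K_n$
be the derived quotient of $Q$ by $f_1^n,\dots,f_r^n$. The fibre of
$\Map(K_n,A)\to\Map(Q,A)$ is the space of null-homotopies of the images of the $f_i^n$. The
transition maps multiply by the $f_i$, which act nilpotently on $\pi_*A$. So the colimit of
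the fibres is contractible.

Since $Q$ is noetherian, the towers $\{\pi_iK_n\}_n$ are pro-zero for $i>0$, and they vanish
for $i>r$. Induction along the Postnikov tower shows that $\{K_n\}$ is pro-equivalent to
$\{\pi_0K_n\}$, and hence to $\{Q/\fn^n\}$.
\end{proof}

\subsubsection{}
Let $F=Z/G$ with $G$ a formal Lie group. Apply the lemma to the polynomial rings over $R$
and over $\Lambda$, and pass to filtered colimits. We obtain
\[
D(G^m)\simeq(DG)^m,\qquad D(Z\times G^m)\simeq DZ\times(DG)^m\qquad(m\ge0).
\]
Thus $DG$ is a group object acting on $DZ$. Let $X(A)$ be the homotopy quotient of $DZ(A)$
by $DG(A)$.

The functors $DZ$ and $DG$ are filtered colimits of representable ones, so they are
homogeneous. By the lemma $\pi_0DG(A)=\bigoplus_b\fm_{\pi_0A}$, so $DG$ preserves
surjectivity on $\pi_0$. It follows that the classifying space $BDG$ is homogeneous: the
relevant fibre products are connected and have the correct loop spaces. The fibration
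$DZ\to X\to BDG$ now shows that $X$ is homogeneous.

For $A\in\Art$ the space $X(A)$ is the action groupoid of $G(A)$ on $Z(A)$, so
$\pi_0X(A)=F(A)$. This proves Theorem~\ref{main}.

\section{Proof of the Key Lemma~\ref{key}}\label{keyproof}

We first work over $k$ and show that a saturated system has coordinates, that is, it is the
system of all series of an infinite dimensional formal group law. The freeness of $H$ then
provides a section, and Lemma~\ref{aver} takes us back to $\Lambda$.

\subsection{Coordinates}
In this subsection $\CS$ is a saturated system in a $k$-algebra $U$. Let $p$ be the
characteristic of $k$. If it is zero, ``a power of $p$'' means the number $1$.

Order the monomials $t^\alpha$ by total degree and then lexicographically. This order is
compatible with multiplication, and each monomial has finitely many predecessors. The
\emph{leading term} of a series $g\ne1$ is the first nonzero term of $g-1$. Let $q(\alpha)$
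be the largest power of $p$ dividing all the $\alpha_i$.

\subsubsection{}\label{multi}
\begin{stat}{Lemma}
If $g\in\CS_n$ has leading term $vt^\alpha$, then $v\in\ff_{q(\alpha)}$.
\end{stat}

\begin{proof}
The vectors $w\in\mathbb R_{>0}^n$ such that $w\cdot\alpha<w\cdot\beta$ for all
$\beta>\alpha$ contain an open cone, namely a conical neighbourhood of
$(1+\epsilon,1+\epsilon^2,\dots,1+\epsilon^n)$ for small $\epsilon>0$. If $p>0$, this cone
contains integral points in every congruence class modulo $p$. So it contains an integral
$w$ with $q(w\cdot\alpha)=q(\alpha)$. Substituting $t_i=t^{w_i}$ gives
$v\in\ff_{w\cdot\alpha}$. Apply Lemma~\ref{fn}.
\end{proof}

\subsubsection{}\label{pure}
\begin{stat}{Lemma}
Let $q$ be a power of $p$ and let $v\in\ff_q$. Then $\CS_1$ contains a curve
$1+vt^q+\dots$ which is a series in $t^q$.
\end{stat}

\begin{proof}
We use induction on $q$, the case $q=1$ being trivial. Suppose that $g=1+vt^q+\dots\in\CS_1$
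has the form $\eta(t^r)$, where $r<q$ is a power of $p$. It suffices to change $g$ into a
series in $t^{pr}$ without changing it modulo $t^{q+1}$.

Let $ct^m$ be the first nonzero term of $\eta$ with $p\nmid m$. Then $rm>q$, and the
derivative of $\eta$ begins with $mct^{m-1}$. Choose $d\ge m$ with $p\nmid m-1+d$. Since
$g(t+t^d)=\eta(t^r+t^{rd})$, we have
\[
g(t+t^d)\,g(t)^{-1}=1+mc\,t^{r(m-1+d)}+\dots.
\]
By Lemma~\ref{fn}, $c\in\ff_r$. By induction $\CS_1$ contains a curve $e=1+ct^r+\dots$ which
is a series in $t^r$. Replacing $g$ by $g\cdot e(t^m)^{-1}$ removes the term $ct^{rm}$,
keeps the lower terms, and gives again a series in $t^r$. Repeat and pass to the limit.
\end{proof}

\subsubsection{}
For a power $q$ of $p$ the group $\ff_q$ is a vector space over the field $k^q$. Choose
$P_q\subseteq\ff_q$ representing a basis of $\ff_q/\ff_{q/p}$ over $k^q$; for $q=1$ take a
basis of $\ff_1$. Let $P$ be the union of the $P_q$, with any total order, and write $q_b=q$
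for $b\in P_q$. Every element of $\ff_q$ is uniquely a finite sum
\begin{equation}\label{expand}
\sum_{q_b\le q}c_b^{q_b}\,b,\qquad c_b\in k .
\end{equation}
For $b\in P$ choose, by Lemma~\ref{pure}, a curve $\eta_b=1+bt+\dots$ with
$\eta_b(t^{q_b})\in\CS_1$.

Put $V=\prod_q\bigoplus_{b\in P_q}k$. Let $V_n$ be the space of power series in
$t_1,\dots,t_n$ with coefficients in $V$ and without constant term. An element of $V_n$ is a
family $f=(f_b)_{b\in P}$ in the ideal $(t)\subset k[[t]]$ such that, for all $q$ and $N$,
almost all $f_b$ with $b\in P_q$ lie in $(t)^N$. Therefore the ordered product
\[
\Phi(f)=\prod_{b\in P}\eta_b(f_b^{q_b})
\]
is finite modulo each power of $(t)$, and it defines an element of $\CS_n$. The maps $\Phi$
commute with substitutions.

\subsubsection{}\label{coord}
\begin{stat}{Proposition}
The map $\Phi:V_n\to\CS_n$ is bijective.
\end{stat}

\begin{proof}
Let $f,\delta\in V_n$ with $\delta\ne0$. Since $q_b$ is a power of $p$, the $b$-th factors
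of $\Phi(f+\delta)$ and $\Phi(f)$ differ by $\delta_b^{q_b}(b+\dots)$, where the dots denote
terms of positive degree. Let $t^\alpha$ be the first monomial occurring in any of the
$\delta_b^{q_b}$, and let $c_b^{q_b}$ be its coefficient in $\delta_b^{q_b}$. Then
\begin{equation}\label{tri}
\Phi(f)^{-1}\Phi(f+\delta)=1+\Big(\sum_bc_b^{q_b}\,b\Big)t^\alpha+\text{later terms}.
\end{equation}
The coefficient is nonzero by the uniqueness in~(\ref{expand}). So $\Phi$ is injective.

Let $g\in\CS_n$, and suppose that $\Phi(f)^{-1}g$ has leading term $vt^\alpha$. By
Lemma~\ref{multi} we can write $v$ in the form~(\ref{expand}) with $q=q(\alpha)$. Put
$\delta_b=c_bt^{\alpha/q_b}$. By~(\ref{tri}), replacing $f$ by $f+\delta$ moves the leading
term to a later monomial. Start with $f=0$ and repeat. For fixed $q$ and $N$ only finitely
many steps change the $f_b$ with $b\in P_q$ modulo $(t)^N$, and each step changes finitely
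many of them. So the process converges in $V_n$ to a preimage of $g$.
\end{proof}

\subsection{Primitive elements}

\subsubsection{}\label{yoneda}
For a vector space $V$ let $C(V)=\bigoplus_m(V^{\otimes m})^{\Sigma_m}$ be the cofree
connected cocommutative coalgebra. Its space of primitive elements is $V$, and
$C(V\oplus V')=C(V)\otimes C(V')$. Each $f\in V_n$ gives a group-like series
$\mathbf e(f)=\sum_mf^{\otimes m}$ over $C(V)$.

\smallskip
\begin{stat}{Lemma}
Let $W$ be a vector space and let $\theta:V_n\to W[[t_1,\dots,t_n]]$, $n\ge1$, be maps
commuting with substitutions. Then there is a unique linear map $L:C(V)\to W$ with
$\theta(f)=L(\mathbf e(f))$ for all $f$.
\end{stat}

\begin{proof}
Let $V'\subseteq V$ have a finite basis $v_i$. The coefficients of
$\mathbf e(\sum t_iv_i)$ form a basis of $C(V')$. This determines $L$ on $C(V')$, and by
substitution the formula holds for all $f$ with coefficients in $V'$. By uniqueness these
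maps are compatible, so they define $L$.

It remains to see that $\theta(f)$ modulo $(t)^N$ depends only on $f$ modulo $(t)^N$. Write
$f'=f+\sum_{|\alpha|=N}t^\alpha y_\alpha$ with $y_\alpha\in V[[t]]$, and take new variables
$s_\alpha$. Then $\theta(f)$ and $\theta(f')$ are obtained from
$\theta(f+\sum s_\alpha y_\alpha)$ by the substitutions $s_\alpha=0$ and
$s_\alpha=t^\alpha$. So they are congruent modulo $(t)^N$.
\end{proof}

\subsubsection{}\label{prim}
\begin{stat}{Proposition}
If a saturated system $\CS$ in $H_k$ contains all the $z_s$, then
$\Prim(H_k)\subseteq\ff_1$.
\end{stat}

\begin{proof}
By Proposition~\ref{coord} we can transport the group law of $\CS_n$ to a group law $*$ on
$V_n$, with unit $0$. Lemma~\ref{yoneda} gives linear maps $\mu:C(V)\otimes C(V)\to C(V)$
and $\varphi:C(V)\to H_k$ such that
\[
\mu(\mathbf e(f)\otimes\mathbf e(f'))=\mathbf e(f*f'),\qquad
\varphi(\mathbf e(f))=\Phi(f).
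\]
By the uniqueness in that lemma, $\mu$ makes $C(V)$ a bialgebra and $\varphi$ is a map of
algebras.

Write $z_s=\Phi(f_s)$. Since $H_k$ is free, there is an algebra map $\psi:H_k\to C(V)$ with
$\psi(z_s)=\mathbf e(f_s)$. Looking at the generators, we see that $\psi$ commutes with the
comultiplication and that $\varphi\psi=\mathrm{id}$.

If $u\in H_k$ is primitive, then so is $\psi(u)$. Thus $\psi(u)\in V$, and the curve
\[
\Phi(t\psi(u))=\varphi(1+t\psi(u)+\dots)=1+ut+\dots
\]
belongs to $\CS_1$.
\end{proof}

\subsection{End of the proof}
Let $\CS$ be as in the Key Lemma. Let $\ol\CS_n$ be the $(t)$-adic closure of the reduction
of $\CS_n$ modulo $\fm_\Lambda$. Substitutions over $k$ lift to $\Lambda$, so $\ol\CS$ is a
system in $H_k$.

This system is saturated. Indeed, let $\gamma(t^\ell)\in\ol\CS_1$. For each $N$ there is a
curve in $\CS_1$ congruent to $\gamma(t^\ell)$ modulo $(\fm_\Lambda H,t^{\ell N})$. By
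Lemma~\ref{aver} we may take it of the form $\eta(t^\ell)$. Then $\eta\in\CS_1$, and its
reduction is congruent to $\gamma$ modulo $t^N$. Hence $\gamma\in\ol\CS_1$.

Let $B$ be an ordered basis of $\Prim(H_k)$. By Proposition~\ref{prim}, for each $b\in B$
there is a curve $\gamma_b\in\CS_1$ whose linear coefficient reduces to $b$. If $A\to A/I$
is small, $a_b\in\fm_A$ and $i_b\in I$, then
\[
\prod_b\gamma_b(a_b+i_b)=\Big(\prod_b\gamma_b(a_b)\Big)\Big(1+\sum_bb\otimes i_b\Big).
\]
By~\ref{free} the last factor runs exactly once through the kernel of $G(A)\to G(A/I)$.
Induction on the length of $A$ completes the proof.

\section{Characteristic zero}

In this section we prove Theorem~\ref{zero}. Thus $\Lambda=k$ has characteristic zero and
$\ell=2$. The Key Lemma is not used. We fix a smooth map $\pi:Z=h_R\to F$, and $\ff_n$
denotes the groups~\ref{lead} attached to the system $\CT$ of $F$-trivial series.

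\subsection{The filtered Lie algebra}

\subsubsection{}\label{filt}
\begin{stat}{Lemma}
The $\ff_n$ are vector subspaces of $\Der_k(R)$, with $\ff_n\subseteq\ff_{n+1}$ and
$[\ff_i,\ff_j]\subseteq\ff_{i+j}$. The space $\ff_1$ is an $R$-submodule. If $v\in\ff_n$,
then $\exp(vt^n)\in\CT_1$.
\end{stat}

\begin{proof}
The leading coefficient of a multiplicative curve is a derivation. The $n$-th powers
generate $k$ additively, so $\ff_n$ is a subspace. If $g=1+vt^n+\dots$, then
$g(t+t^2)g(t)^{-1}=1+nvt^{n+1}+\dots$. Group commutators give the assertion on brackets.

If $g=\sum g_it^i$ is $F$-trivial and $r\in R$, then $g'=\sum r^ig_it^i$ is multiplicative
and $x\cdot g'(a)=x\cdot g(x(r)a)$. So $g'$ is $F$-trivial, and $\ff_1$ is a submodule.

Finally, suppose that $g\in\CT_1$ is congruent to $\exp(vt^n)+wt^m$ modulo $t^{m+1}$, where
$m>n$. Then
\[
g(2t)\,g(t)^{-2^n}=1+(2^m-2^n)wt^m+\dots,
\]
so $w\in\ff_m$. We can therefore correct $g$ inside $\CT_1$ so that it agrees with
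$\exp(vt^n)$ modulo $t^{m+1}$. Repeat and pass to the limit.
\end{proof}

\subsubsection{}\label{orbits}
\begin{stat}{Proposition}
The fibres of $Z(A)\to F(A)$ are the orbits of the group
$\exp\big(\sum_n\fm_A^n\otimes\ff_n\big)$.
\end{stat}

\begin{proof}
Let $k[t]_n$ be the space of forms of degree $n$ in $t_1,\dots,t_r$, and let
$\mathfrak a=\prod_{n\ge1}k[t]_n\otimes\ff_n$. This is a Lie algebra. We claim that
$\CT_r=\exp(\mathfrak a)$.

Both groups are closed, and both contain the series $\exp(\lambda^nv)$ with
$\lambda\in k[t]_1$ and $v\in\ff_n$. For an element $g\ne1$ of either group, the lowest
homogeneous part of $g-1$ lies in some $k[t]_n\otimes\ff_n$. In the case of $\CT_r$ one sees
this by restricting $g$ to lines. The space $k[t]_n\otimes\ff_n$ is spanned by the
$\lambda^n\otimes v$. So each of the two groups is topologically generated by the series
$\exp(\lambda^nv)$, which proves the claim.

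Evaluation at a tuple $a$ maps $\mathfrak a$ into $\sum\fm_A^n\otimes\ff_n$, and onto it if
$a$ generates $\fm_A$. Now apply Proposition~\ref{trans}.
\end{proof}

\subsection{The dg Lie algebra}\label{dgla}
Let $C$ be the continuous dual of $R$. It is a unital coalgebra in the sense of~\cite{h},
with group-like element $e$ and decomposition $C=ke\oplus\ol C$, where $\ol C$ is the kernel
of the counit. A derivation $v$ of $R$ acts on $C$ by the coderivation $c\mapsto-c\circ v$,
whose image lies in $\ol C$.

Let $\mathbb L$ be the free graded Lie algebra on $C$ placed in degree one, with
$dc=-\frac12\sum[c',c'']$ for $\Delta c=\sum c'\otimes c''$. Given a map of Lie algebras
$\ff\to\Der_k(R)$, form $\ff\ltimes\mathbb L$ and twist its differential by the
Maurer--Cartan element $e$. For $c\in\ol C$ the twisted differential is given by the same
formula with the reduced comultiplication $\ol\Delta$, and it maps $\ff$ into $\ol C$. So we
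obtain a dg Lie subalgebra
\[
\fg(\ff,R)=\ff\oplus\CL(C),
\]
where $\CL(C)$ is Quillen's dg Lie algebra~\cite{q,h}, freely generated by $\ol C$.

An element $x\in\fm_A\otimes\ol C$ is Maurer--Cartan if and only if
$\ol\Delta x=x\otimes x$, that is, $e+x$ is group-like. Thus
$\MC(\fm_A\otimes\fg(\ff,R))=Z(A)$. The gauge action~(\ref{gauge}) sends $e+x$ to
$\exp(\ad\xi)(e+x)$, which is $(e+x)\cdot\exp(-\xi)$ in the notation of~\ref{triv}.

Taking $\ff=\bigcup\ff_n$ and using Proposition~\ref{orbits}, we get part 1 of the theorem.

\subsection{Proof of part 2}
The implication (b)$\Rightarrow$(c) is clear. If (c) holds, then $\ff_n=\ff_1$ for all $n$
by Lemmas~\ref{sat} and~\ref{fn}. So $F=\Def_{\fg(\ff_1,R)}$, which is (a).

To prove (a)$\Rightarrow$(b), let $A\to B$ be flat. Then $B$ has an $A$-basis consisting of
$1$ and elements of $\fm_B$. The coefficient of $1$ is an $A$-linear retraction
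$\tau:B\to A$ with $\tau(\fm_B)\subseteq\fm_A$.

Let $x,y\in\MC(\fm_A\otimes\fg)$ be equivalent over $B$. We may assume $A\neq k$. Choose a
small surjection $A\to A/I$ with $I\ne0$. By induction on the length of $A$, applied to
$A/I\to B/IB$, we may assume that $y=x+v$ with $v\in I\otimes\fg^1$. Let $y=\exp(\xi)*x$
with $\xi\in\fm_B\otimes\fg^0$. By~(\ref{gauge}),
\[
[\xi,x]-d\xi=\frac{\ad\xi}{\exp(\ad\xi)-1}\,v\equiv v\pmod{I\fm_B\otimes\fg^1}.
\]
Since $\tau(I\fm_B)=0$, the element $\eta=\tau(\xi)\in\fm_A\otimes\fg^0$ satisfies
$[\eta,x]-d\eta=v$. Hence $\exp(\eta)*x=y$.

\subsection{Proof of part 3}
Let $F\to F'$ be given, and choose smooth maps $h_R\to F$ and $h_{R'}\to F'$. By smoothness
the morphism lifts to a map $h_R\to h_{R'}$, given by some $\kappa:R'\to R$. After adjoining
power series variables to $R'$ we may assume that $\kappa$ is onto. Let
$\ff\subseteq\Der_k(R)$ and $\ff'\subseteq\Der_k(R')$ be the corresponding Lie algebras.
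Their filtrations are constant. Put
\[
\fe=\{w\in\ff'\mid\kappa w=v\kappa\text{ for some }v\in\ff\}.
\]
Then $\fg(\fe,R)$ is a dg Lie subalgebra of $\fg(\ff',R')$. It remains to show that
$\fe\to\ff$ is onto, for then $\Def_{\fg(\fe,R)}=F$.

Let $v\in\ff$, let $u:R\to R_N=R/\fm_R^N$ be the projection, and put $x=u\kappa$. The points
$u$ and $u+\epsilon uv$ have the same class in $F(R_N[\epsilon])$. Hence
$x+\epsilon uv\kappa=x\cdot g$ for some $g\in\exp(\fm_{R_N[\epsilon]}\otimes\ff')$. The
reduction $g_0$ of $g$ modulo $\epsilon$ fixes $x$, and $g_0^{-1}g=1+\epsilon\eta$ with
$\eta\in R_N\otimes\ff'$. So $uv\kappa=x\cdot\eta$. Since $x$ is onto and $\ff'$ is an
$R'$-module, $x\cdot\eta=u\kappa w$ for some $w\in\ff'$.

Evaluation on $d$ topological generators of $R'$ embeds $\Der_k(R',R)$ in $R^d$. We have
shown that $v\kappa\in\kappa\ff'+\fm_R^NR^d$ for all $N$. The submodule $\kappa\ff'$ is
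closed by Krull's theorem, so $v\kappa\in\kappa\ff'$. Theorem~\ref{zero} is proven.

\section{Remarks and applications}

\subsection{Example: functors not governed by dg Lie algebras}
Let $\Lambda=k$ have characteristic zero. The functor $A\mapsto\fm_A/\fm_A^2$ is a
deformation functor. The class of $\epsilon\in k[\epsilon]$ vanishes in
$k[\epsilon][\sqrt\epsilon\,]$, so this functor is not $\Def_\fg$ for any $\fg$. It is the
quotient of the formal Heisenberg group by the subgroup functor generated by the two
standard one-parameter subgroups. Thus an equivalence relation generated by moves of two
kinds need not be governed by a dg Lie algebra, even if each kind of move is.

The defect need not be visible on first order deformations. Let $F(A)$ be the quotient of
$\fm_A$ by the multiplicative action of $1+\fm_A^2$. This is a deformation functor, and the
class of a nonzero element never becomes trivial under an injective map of rings. However,
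in $A=k[x,a]/(x^2,a^2)$ the elements $x$ and $(1+a)x$ are inequivalent, and they become
equivalent over $A[\sqrt a\,]$.

\subsection{Example: the role of (D2)}
Schlessinger~\cite{sc} requires (D2) only when one of the factors is $k[\epsilon]$. This
would not suffice. In characteristic zero let $\mathbb Z$ act on $\fm_A$ by
$x\mapsto x/(1+nx)$. The quotient satisfies Schlessinger's conditions and $(\mathrm R_2)$.
But in $k[u]/(u^3)\times_kk[w]/(w^3)$ the elements $u+w$ and $u-u^2+w$ are equivalent on
each factor without being equivalent. So the quotient is not the coarse functor of a
homogeneous functor.

\subsection{Example: positive characteristic}
Let $\Lambda=k$ have characteristic $p$, and let $F(A)=\fm_A/\{a^p\mid a\in\fm_A\}$. This is
the quotient of the formal line by the formal additive group acting through Frobenius. So
it satisfies the conditions of Theorem~\ref{main}. It is not injective on the flat extension
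$k[\epsilon]\to k[\epsilon][s]/(s^p-\epsilon)$. Thus condition (b) of Theorem~\ref{zero} is
special to characteristic zero.

\subsection{Higher stacks}
Let $X$ be any formal moduli problem with $\pi_0X(k[\epsilon])$ finite dimensional. Its
coarse functor is a deformation functor. By Theorem~\ref{main} it is the quotient of its
hull by a formal Lie group. In particular, higher automorphisms give no coarse functors
beyond those of ordinary quotient stacks.

\subsection{Uniqueness of the $1$-truncation}
Let $\fg$ be a dg Lie algebra over a field of characteristic zero, and let $V$ be a
complement to $d\fg^0$ in $\fg^1$. Hinich constructs the hull of $\Def_\fg$ from the
subalgebra $\fh=V\oplus\fg^{\ge2}$, and asks whether $\fh$ is independent of $V$ up to
quasi-isomorphism~\cite[Introduction]{h}. The answer is positive. The argument is short and
may be known to experts.

\subsubsection{}
\begin{stat}{Proposition}
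The dg Lie algebras $\fh$ obtained from different choices of $V$ are quasi-isomorphic.
\end{stat}

\begin{proof}
By the minimal model theorem~\cite[\S4]{k} there are an $L_\infty$-structure on $M=H(\fg)$
and an $L_\infty$-quasi-isomorphism $f:\fg\to M$. The $n$-th bracket of $M$ has degree
$2-n$, and the $n$-th component of $f$ has degree $1-n$. So $M^{\ge1}$ is an
$L_\infty$-subalgebra, and $f$ restricts to an $L_\infty$-morphism $\fh\to M^{\ge1}$. This is
a quasi-isomorphism, because $H^i(\fh)=H^i(\fg)$ for $i\ge1$. The target does not depend on
$V$, and $L_\infty$-quasi-isomorphic dg Lie algebras are connected by a zigzag of
quasi-isomorphisms.
\end{proof}

\end{document}
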